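# Full Abstraction for Shared-Variable Programs with Loops and Fine-Grained Atomicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brookes's trace semantics for shared-variable concurrency is fully abstract for a language that can inspect the whole memory atomically. When each instruction accesses a single variable, full abstraction has been established only for loop-free code. This paper settles the case with loops, in two parts. First, we give a compositional semantics that is fully abstract for all commands under sequential consistency, with or without read-modify-write instructions. It uses traces that distinguish program steps from environment steps, together with a limit closure and a dual interior operator. Second, we prove that no semantics in the style of Brookes is fully abstract for this language, whatever its traces and rewriting rules. The impossibility needs only two boolean variables, and it also holds under total store order and release/acquire.

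## 1 Introduction

The aim of this work is a denotational semantics that justifies exactly those transformations of concurrent code that are correct in every context. Such a semantics is called *fully abstract*. We observe the initial and final states of terminating executions, and write $c \succcurlyeq d$ if replacing $c$ by $d$ adds no observations in any context.

**The full abstraction problem.** Brookes [Bro96] models a command by a set of traces closed under two rewriting rules. His proof of full abstraction uses an `await` command that tests and updates many variables in one step. Ordinary reads, writes and compare-and-swap instructions access one variable. Contexts built from them see less, so more transformations are correct.

Svyatlovskiy, Mermelstein and Lahav [SML24] took up the problem for these instructions. Their trace semantics is fully abstract for loop-free code. It is also fully abstract for code with loops if the language is given an atomic *snapshot* of the whole memory. That leaves open the case of loops without snapshots.

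The difficulty is illustrated by two commands, in which $\vee$ is choice, $c^\star$ is finite iteration and $x := *$ writes an arbitrary value.

$$
\begin{aligned}
\mathit{pulse} &\triangleq y:=1;\ x:=1;\ x:=0;\ y:=0\\
\mathit{flicker} &\triangleq \big(x:=0;(y:=*)^\star \ \vee\ y:=0;(x:=*)^\star\big)^\star
\end{aligned}\tag{1}
$$

When run alone from $x=y=0$, *pulse* passes through a state with $x=y=1$ and *flicker* does not. Nevertheless $\mathit{flicker}\succcurlyeq\mathit{pulse}$, because *flicker* can supply each value just before the context reads it. No bounded number of iterations suffices for all contexts.

**Program and environment steps.** Our method comes from the rely/guarantee theory of Hayes, Meinicke and Meiring [HMM21]. Following Aczel [Acz83], they record the steps of a thread's environment alongside its own steps. Parallel composition then synchronises each program step of one thread with an environment step of the other. They use this to derive refinement laws without assuming that several variables can be read at once.

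We use the symmetry of that model. Exchanging the two kinds of step turns a behaviour of a command into the matching behaviour of its context. A terminating thread *relies* on only finitely many reads of each state. By symmetry, a command need only *guarantee* that a state appears to be present for any finite number of reads.

The contributions of this paper are as follows.

- A compositional semantics that is fully abstract for the language with loops and single-variable instructions, with or without read-modify-writes (Theorem 15).
- A proof that no *pointwise* semantics is fully abstract (Theorem 21). This covers any semantics in which choice is union, loops are unions of their unrollings, and parallel composition combines one trace from each thread. The result persists with atomic instructions on up to $k$ variables, provided there are more than $k$ variables.
- The same impossibility under total store order and under release/acquire (Theorem 25).

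Section 2 defines the language and Section 3 its traces. Later sections treat relies (Section 4), guarantees (Section 5), parallel composition (Section 6), full abstraction (Section 7), pointwise semantics (Section 8) and weak memory (Section 9). The last two depend only on Section 2. Earlier work is discussed next to the results it bears on.

## 2 Core language

### 2.1 Actions

Let $\mathit{Var}$ be a finite or countably infinite set of variables, with a fixed enumeration. Let $\mathit{Val}\supseteq\{0,1\}$ be a set of values. A state $\sigma$ maps variables to values. An *action* is one of the following relations on states: a read, a write or an update.

$$
\begin{aligned}
\mathsf{rd}(x,v) &\triangleq \{(\sigma,\sigma)\mid \sigma x=v\}\\
\mathsf{wr}(x,v) &\triangleq \{(\sigma,\sigma[x\mapsto v])\mid \sigma\text{ a state}\}\\
\mathsf{up}(x,v,v') &\triangleq \{(\sigma,\sigma[x\mapsto v'])\mid \sigma x=v\}
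\end{aligned}
$$

A *word* is a finite sequence of actions, and $\lambda$ is the empty word. A word *runs from $\sigma$ to $\sigma'$* if $(\sigma,\sigma')$ is in the relational composition of its letters.

### 2.2 Commands

The language follows [SML24]. Expressions $E$ are built from constants and immutable local registers $r$, using operators that include $=$ and $\neq$. They do not mention shared variables. A *store* $\theta$ gives values to registers, and $\theta E$ is the value of $E$.

$$
\begin{aligned}
L &::= E \mid * \mid x \mid \mathsf{rmw}(x,E)\\
c &::= \mathsf{skip}\mid \mathsf{assume}\ E\mid x:=E\mid \mathsf{let}\ r=L\ \mathsf{in}\ c\mid c;c\mid c\vee c\mid c\parallel c\mid c^\star
\end{aligned}
$$

Sequential composition binds more tightly than $\parallel$, and $\vee$ binds least tightly. The binding $r=L$ has a set $\mathit{ch}(r,L,\theta)$ of choices, each a word paired with a result. In the table, $v$ ranges over $\mathit{Val}$.

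| $L$ | choices |
|---|---|
| $E$ | $(\lambda,\theta E)$ |
| $*$ | $(\lambda,v)$ |
| $x$ | $(\mathsf{rd}(x,v),v)$ |
| $\mathsf{rmw}(x,E)$ | $(\mathsf{up}(x,v,\theta[r\mapsto v]E),v)$ |

Thus $\mathsf{rmw}$ covers exchange, fetch-and-add and compare-and-swap. The whole language is $\mathcal L_{\rm rmw}$, and the language without $\mathsf{rmw}$ is $\mathcal L_{\rm rw}$. When working in $\mathcal L_{\rm rw}$, words contain no updates.

We write $[x=v]$ for $\mathsf{let}\ r=x\ \mathsf{in}\ \mathsf{assume}\ r=v$, and similarly $[x\neq v]$. We write $x:=*$ for $\mathsf{let}\ r=*\ \mathsf{in}\ x:=r$. Conditionals and while loops are encoded as usual with $\mathsf{assume}$, choice and iteration.

### 2.3 Outcomes and refinement

A *pre-execution* is a finite set of events, labelled by actions and partially ordered by *program order* $\mathsf{po}$. The pre-executions of a command in store $\theta$ are as follows.

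- $\mathsf{skip}$ has the empty pre-execution. So does $\mathsf{assume}\ E$ if $\theta E\ne0$, and otherwise it has none.
- $x:=E$ has the single event $\mathsf{wr}(x,\theta E)$.
- $\mathsf{let}\ r=L\ \mathsf{in}\ c$ has $w$ followed by a pre-execution of $c$ in $\theta[r\mapsto v]$, for $(w,v)\in\mathit{ch}(r,L,\theta)$.
- $c;d$ places a pre-execution of $c$ before one of $d$, and $c\parallel d$ places them side by side.
- $c\vee d$ has those of $c$ and those of $d$.
- $c^\star$ has those of $c^n$ for $n\ge0$, where $c^0=\mathsf{skip}$.

The *words of $c$* are the linearisations of its pre-executions. Under sequential consistency (SC), an *execution* of a closed command is such a linearisation together with a run of it from some $\sigma$ to some $\sigma'$. The pair $(\sigma,\sigma')$ is its *outcome*.

A context $P$ is a command with a hole. We write $c\succcurlyeq d$ if every outcome of $P[d]$ is an outcome of $P[c]$, for every $P$ that closes both commands. Commands are *equivalent* if each refines the other. The memory model is SC until Section 9.

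## 3 Aczel traces

A *trace* is a finite sequence
$$\sigma_0\xrightarrow{\kappa_1}\sigma_1\cdots\xrightarrow{\kappa_n}\sigma_n\qquad(n\geq 0)$$
in which consecutive states differ in exactly one variable. Each $\kappa_i$ is either $\pi$, for a program step, or $\epsilon$, for an environment step.

The trace $s;t$ joins $s$ and $t$ at a common state, and is defined when $s$ ends where $t$ starts. The trace $s\parallel t$ is defined when $s$ and $t$ have the same states and no step is a program step of both. Its program steps are those of $s$ and those of $t$. Both operations extend to sets. For a set $A$, let $A[\sigma,\sigma']$ consist of the traces in $A$ that start in $\sigma$ and end in $\sigma'$.

For a word $w$, a trace is in $\mathit{prog}(w)$ if the letters of $w$ can be assigned, in order, to its states and program steps so that:

- every program step receives exactly one letter, and belongs to that relation;
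- every letter assigned to a state $\sigma$ contains $(\sigma,\sigma)$.

A state may receive any number of letters. Environment steps are unconstrained.

**Lemma 1 (word-traces).**

(a) $\mathit{prog}(w_1);\mathit{prog}(w_2)=\mathit{prog}(w_1w_2)$.

(b) $\mathit{prog}(w_1)\parallel\mathit{prog}(w_2)$ is the union of $\mathit{prog}(w)$ over the shuffles $w$ of $w_1$ and $w_2$.

(c) If $w$ is obtained from $w'$ by deleting reads and replacing letters by larger relations, then $\mathit{prog}(w')\subseteq\mathit{prog}(w)$.

(d) $w$ runs from $\sigma$ to $\sigma'$ if and only if $\mathit{prog}(w)[\sigma,\sigma']$ contains a trace without environment steps.

*Proof.* (a) Assignments can be concatenated. Conversely, a step receives at most one letter, so an assignment of $w_1w_2$ can be cut at a state between the two words.

(b) Assignments to $s$ and $t$ merge into an assignment of a shuffle to $s\parallel t$. They overlap only at states, where the letters can be merged in any order. Conversely, given an assignment of a shuffle, give each program step to the word that supplied its letter.

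(c) Reads are assigned only to states, so the assignment remains valid.

(d) Erase the stuttering steps of a run, or restore them from an assignment. ∎

Let $\mathit{Tr}(c)\theta$ be the union of $\mathit{prog}(w)$ over the words of $c$ in $\theta$. We omit $\theta$ for closed commands. By (a) and (b), $\mathit{Tr}$ takes sequential composition, parallel composition and choice to $;$, $\parallel$ and $\cup$.

The *dual* $\bar t$ of a trace $t$ is obtained by exchanging $\pi$ and $\epsilon$. Write $A\perp B$ if there is a trace $t\in A$ with $\bar t\in B$.

**Lemma 2 (outcome-dual).** For closed $c$ and $d$, the pair $(\sigma,\sigma')$ is an outcome of $c\parallel d$ if and only if $\mathit{Tr}(c)\perp\mathit{Tr}(d)[\sigma,\sigma']$.

*Proof.* The trace $s\parallel t$ is defined and has no environment steps exactly when $t=\bar s$. Apply Lemma 1(d). ∎

**Lemma 3 (dual-rotate).** $(A\parallel B)\perp C$ if and only if $A\perp(B\parallel C)$.

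*Proof.* Each side says that $A$, $B$ and $C$ contain traces with the same states, such that each step is a program step of exactly one of the three. ∎

*Related work.* These are the terminating traces of [HMM21], with stuttering erased and with steps restricted to one variable. The parallel operator is theirs. The traces of [SML24] also distinguish the writes of a command from those of its environment.

## 4 Relies

A trace specifies each state completely, but a thread can check a state only by reading its variables one at a time. A *pass over $\sigma$* is the word that reads each of the first $N$ variables once, with its value in $\sigma$. If there are fewer than $N$ variables, it reads them all. Let $\mathit{scan}_N(\sigma)$ consist of $N$ such passes.

**Definition 4 (replay).** For a trace $t$ with states $\sigma_0,\dots,\sigma_n$, let
$$
\begin{aligned}
w_N(t)&\triangleq \mathit{scan}_N(\sigma_0)\ a_1\ \mathit{scan}_N(\sigma_1)\cdots a_n\ \mathit{scan}_N(\sigma_n)\\
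R_N(t)&\triangleq \mathit{prog}(w_N(t))[\sigma_0,\sigma_n].
\end{aligned}
$$
If step $i$ is an environment step, $a_i$ is empty. If it is a program step changing $x$ from $v$ to $v'$, then $a_i$ is $\mathsf{up}(x,v,v')$ for $\mathcal L_{\rm rmw}$ and $\mathsf{wr}(x,v')$ for $\mathcal L_{\rm rw}$.

The *interior* of a set of traces is
$$\mathit{int}\,A\triangleq\{t\mid \exists N.\ R_N(t)\subseteq A\},$$
and $A$ is *open* if $A\subseteq\mathit{int}\,A$.

The choice of $a_i$ is the only difference between the semantics of the two languages. Clearly $t\in R_N(t)$, and so $\mathit{int}\,A\subseteq A$. By Lemma 1(c), $R_{N+1}(t)\subseteq R_N(t)$.

**Lemma 5 (finite-reliance).** If $t\in\mathit{prog}(w)$, then $R_N(t)\subseteq\mathit{prog}(w)$ for all sufficiently large $N$.

*Proof.* Take $N\ge|w|$ such that the first $N$ variables include those of $w$. Fix an assignment of $w$ to $t$.

Consider the $j$th letter assigned to a state $\sigma_i$. It accesses some variable $x$ and contains $(\sigma_i,\sigma_i)$. It is therefore $\mathsf{rd}(x,v)$, $\mathsf{wr}(x,v)$ or $\mathsf{up}(x,v,v)$, where $v=\sigma_ix$. Each of these contains $\mathsf{rd}(x,v)$, so match the letter with that read in the $j$th pass of $\mathit{scan}_N(\sigma_i)$.

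A letter assigned to program step $i$ contains $a_i$, so match it with $a_i$. The matching preserves order, and every unmatched letter of $w_N(t)$ is a read. Lemma 1(c) applies. ∎

**Lemma 6 (open-sets).**

(a) The sets $\mathit{prog}(w)[\sigma,\sigma']$, $R_N(t)$ and $\mathit{Tr}(c)\theta$ are open.

(b) $\mathit{int}\,A$ is the largest open subset of $A$.

(c) If $A$ and $B$ are open, so is $A\parallel B$.

*Proof.* Part (a) follows from Lemma 5, because the members of $R_N(t)$ have the same end states as $t$ and unions of open sets are open.

For (b), every open subset of $A$ lies in $\mathit{int}\,A$ by definition. In particular, if $R_N(t)\subseteq A$ then $R_N(t)\subseteq\mathit{int}\,A$ by (a). Hence $\mathit{int}\,A$ is open.

For (c), consider $s\parallel t$ with $R_N(s)\subseteq A$ and $R_N(t)\subseteq B$. It lies in $R_N(s)\parallel R_N(t)$. This subset of $A\parallel B$ is open by Lemma 1(b) and part (a). ∎

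*Related work.* Repeated reading in place of a snapshot is familiar from snapshot algorithms [AAD+93]. It is also the device behind the loop-free theorem of [SML24], where a bound on the number of writes fixes the number of reads required. With loops there is no such bound, so we keep the whole sequence of approximations.

## 5 Guarantees

Dualising Definition 4 describes the traces that an environment takes for $t$ when it makes $N$ passes over each state.

**Definition 7 (limit-closure).**
$$
G_N(t)\triangleq\{u\mid \bar u\in R_N(\bar t)\},\qquad
\mathit{cl}\,A\triangleq\{t\mid\forall N.\ A\cap G_N(t)\neq\emptyset\}.
$$

For $\mathcal L_{\rm rmw}$, a trace $u\in G_N(t)$ has the same end states as $t$. Its environment steps change the same variables, between the same values and in the same order, as those of $t$. Between these steps it displays the corresponding states of $t$ in turn, each $N$ times over, but possibly one variable at a time.

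For example, let $t$ be the trace of *pulse* from $x=y=0$ without environment steps. For each $N$, a long enough trace of *flicker* lies in $G_N(t)$. Hence $t\in\mathit{cl}\,\mathit{Tr}(\mathit{flicker})$.

Note that $t\in\mathit{cl}\,A$ if and only if $A\perp R_N(\bar t)$ for every $N$.

**Lemma 8 (closure-properties).**

(a) If $O$ is open, then $\mathit{cl}\,A\perp O$ if and only if $A\perp O$.

(b) The operator $\mathit{cl}$ is monotone, $A\subseteq\mathit{cl}\,A=\mathit{cl}\,\mathit{cl}\,A$, and $\mathit{cl}(A\cup B)=\mathit{cl}\,A\cup\mathit{cl}\,B$.

*Proof.* Monotonicity is immediate, and $A\subseteq\mathit{cl}\,A$ because $t\in G_N(t)$. This gives one direction of (a). For the other, let $t\in\mathit{cl}\,A$ and $\bar t\in O$. Some $R_N(\bar t)$ lies in $O$, and $A\perp R_N(\bar t)$.

Idempotence follows from (a) with $O=R_N(\bar t)$. Finally, if $A$ misses $G_M(t)$ and $B$ misses $G_N(t)$, then $A\cup B$ misses $G_{\max(M,N)}(t)$. ∎

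**Lemma 9 (closure-seq).** $\mathit{cl}\,A;\mathit{cl}\,B\subseteq\mathit{cl}(A;B)$.

*Proof.* Suppose $s;t$ is defined. The word $w_N(s;t)$ is $w_N(s)w_N(t)$ with one scan deleted. By Lemma 1(a) and (c), $R_N(s);R_N(t)\subseteq R_N(s;t)$, and dually $G_N(s);G_N(t)\subseteq G_N(s;t)$.

If $s\in\mathit{cl}\,A$ and $t\in\mathit{cl}\,B$, choose traces in $A\cap G_N(s)$ and $B\cap G_N(t)$. Their end states match, so their composition lies in $(A;B)\cap G_N(s;t)$. ∎

## 6 Parallel composition

The analogue of Lemma 9 for parallel composition requires one operand to be open.

**Lemma 10 (closure-par).** If $B$ is open, then $(\mathit{cl}\,A)\parallel B\subseteq\mathit{cl}(A\parallel B)$.

*Proof.* For any open $O$,
$$
\begin{aligned}
&((\mathit{cl}\,A)\parallel B)\perp O\\
\Leftrightarrow\ &\quad\text{by Lemma 3 (dual-rotate)}\\
&\mathit{cl}\,A\perp(B\parallel O)\\
\Leftrightarrow\ &\quad\text{by Lemma 8(a), as }B\parallel O\text{ is open by Lemma 6(c)}\\
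&A\perp(B\parallel O)\\
\Leftrightarrow\ &\quad\text{by Lemma 3 (dual-rotate)}\\
&(A\parallel B)\perp O.
\end{aligned}
$$
If $t\in(\mathit{cl}\,A)\parallel B$, the first line holds for every $O=R_N(\bar t)$. The last line then gives $t\in\mathit{cl}(A\parallel B)$. ∎

The closure of a parallel composition can now be computed from the closures of its operands.

**Law 11 (parallel).** If $A$ and $B$ are open, then
$$\mathit{cl}(A\parallel B)=\mathit{cl}\big((\mathit{int}\,\mathit{cl}\,A)\parallel(\mathit{int}\,\mathit{cl}\,B)\big).$$

*Proof.* Let $A'=\mathit{int}\,\mathit{cl}\,A$ and $B'=\mathit{int}\,\mathit{cl}\,B$. By Lemma 6(b) these are open and contain $A$ and $B$. Two applications of Lemma 10, with commutativity of $\parallel$, give
$$
A\parallel B\ \subseteq\ A'\parallel B'\ \subseteq\ (\mathit{cl}\,A)\parallel B'\ \subseteq\ \mathit{cl}(A\parallel B')\ \subseteq\ \mathit{cl}(A\parallel\mathit{cl}\,B)\ \subseteq\ \mathit{cl}(A\parallel B).
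$$
Now take closures. ∎

The interiors cannot both be omitted. Each of two threads may be able to imitate a state only while the other really provides it.

**Example 12 (circular-imitation).** Define
$$
\begin{aligned}
\mathit{round}&\triangleq x:=1;x:=0;y:=1;y:=0\\
\mathit{see}&\triangleq[x'=1];[y'=1];[x'=1];[y'=1]\\
c&\triangleq\mathit{round}^\star;\ f:=1;\ (\mathit{see};\mathit{round})^\star;\ f:=0;\ \mathit{round}^\star,
\end{aligned}
$$
and obtain $c'$ by exchanging primed and unprimed variables. Let $t$ be the trace of program steps that starts with all variables zero, sets $x,y,x',y',f,f'$ to 1 in that order, and resets them in reverse order. Then $t=s\parallel\bar s$, where the program steps of $s$ are those on unprimed variables.

We have $s\in\mathit{cl}\,\mathit{Tr}(c)$. When run with $w_N(\bar s)$, the command $c$ changes $f$ where $s$ does, and performs one round for each read of $x=1$ or $y=1$. Its own reads succeed because $x'=y'=1$ while $f=1$. Likewise $\bar s\in\mathit{cl}\,\mathit{Tr}(c')$.

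However, $t\notin\mathit{cl}\,\mathit{Tr}(c\parallel c')$. Take $N>6$ large enough to cover the six variables. Suppose $c\parallel c'$ runs from the zero state together with the read-only word $w_N(\bar t)$. Let $I$ be the interval during which $f=f'=1$, and let $m$ and $m'$ count the rounds of $c$ and $c'$ that overlap $I$.

Two reads of $x=1$ separated by a read of $y=1$ fall in different rounds. Of the passes over the state with all six variables set, all but the first and last lie in $I$. Hence $m\ge N-2$. Between consecutive rounds of $c$ that overlap $I$, the command *see* runs within $I$, so $m'\geq2(m-1)$. Symmetrically $m\ge2(m'-1)$. Thus $m+m'\le4$, contradicting $N>6$.

*Related work.* The calculation in Lemma 10 is the usual one for closures induced by an orthogonality relation, as in Girard's phase semantics [Gir87]. Here the closure has an explicit description, and it is compatible with parallel composition only through the dual interior. Example 12 resembles the failure of circular assumption/guarantee reasoning for liveness properties [AL95], although all our traces are finite.

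## 7 Full abstraction

**Definition 13 (denotation).**
$$
\begin{aligned}
[\![\mathsf{skip}]\!]\theta&\triangleq\mathit{cl}\,\mathit{prog}(\lambda)\\
[\![\mathsf{assume}\ E]\!]\theta&\triangleq\mathit{cl}\,\mathit{prog}(\lambda)\text{ if }\theta E\ne0,\text{ and }\emptyset\text{ otherwise}\\
[\![x:=E]\!]\theta&\triangleq\mathit{cl}\,\mathit{prog}(\mathsf{wr}(x,\theta E))\\
[\![\mathsf{let}\ r=L\ \mathsf{in}\ c]\!]\theta&\triangleq\mathit{cl}\bigcup_{(w,v)\in\mathit{ch}(r,L,\theta)}\big(\mathit{prog}(w);[\![c]\!]\theta[r\mapsto v]\big)\\
[\![c;d]\!]\theta&\triangleq\mathit{cl}([\![c]\!]\theta;[\![d]\!]\theta)\\
[\![c\vee d]\!]\theta&\triangleq[\![c]\!]\theta\cup[\![d]\!]\theta\\
[\![c\parallel d]\!]\theta&\triangleq\mathit{cl}(\mathit{int}[\![c]\!]\theta\parallel\mathit{int}[\![d]\!]\theta)\\
[\![c^\star]\!]\theta&\triangleq\mathit{cl}\bigcup_{n\ge0}X_n,\quad\text{where }X_0=\mathit{prog}(\lambda),\ X_{n+1}=X_n;[\![c]\!]\theta
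\end{aligned}
$$

**Lemma 14 (denotation-closure).** $[\![c]\!]\theta=\mathit{cl}(\mathit{Tr}(c)\theta)$.

*Proof.* By Lemma 1, $\mathit{Tr}$ satisfies the equations of Definition 13 with $\mathit{cl}$ and $\mathit{int}$ erased. We use induction on $c$. The first three cases are immediate, and choice is Lemma 8(b). Parallel composition is Law 11, which applies by Lemma 6(a).

In the remaining cases, $\mathit{Tr}(c)\theta$ is a union $U$ of sequential compositions. The denotation is $\mathit{cl}\,U'$, where $U'$ is obtained by closing some of the factors. Lemma 9 gives $U\subseteq U'\subseteq\mathit{cl}\,U$, so $\mathit{cl}\,U'=\mathit{cl}\,U$. ∎

**Theorem 15 (full-abstraction).** In both $\mathcal L_{\rm rw}$ and $\mathcal L_{\rm rmw}$, for all commands $c$ and $d$,
$$c\succcurlyeq d\quad\Longleftrightarrow\quad\forall\theta.\ [\![c]\!]\theta\supseteq[\![d]\!]\theta.$$

*Proof.* Suppose the inclusions hold. Every clause of Definition 13 is monotone, so $[\![P[c]]\!]\supseteq[\![P[d]]\!]$ for every closing context $P$. For any closed command $b$,
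$$
\begin{aligned}
&(\sigma,\sigma')\text{ is an outcome of }b\\
\Leftrightarrow\ &\quad\text{by Lemma 2 (outcome-dual) applied to }b\parallel\mathsf{skip}\\
&\mathit{Tr}(b)\perp\mathit{prog}(\lambda)[\sigma,\sigma']\\
\Leftrightarrow\ &\quad\text{by Lemmas 6(a), 8(a) and 14}\\
&[\![b]\!]\perp\mathit{prog}(\lambda)[\sigma,\sigma'].
\end{aligned}
$$
The last condition is monotone in $[\![b]\!]$, so $c\succcurlyeq d$.

Conversely, suppose $c\succcurlyeq d$. Let $t\in[\![d]\!]\theta$ go from $\sigma$ to $\sigma'$, and fix $N$. There is a closed command $o$ whose only word is $w_N(\bar t)$. It implements reads by $[x=v]$, writes by $x:=v$, and $\mathsf{up}(x,v,v')$ by
$$\mathsf{let}\ r=\mathsf{rmw}(x,v')\ \mathsf{in}\ \mathsf{assume}\ r=v.$$
Updates do not arise for $\mathcal L_{\rm rw}$.

Let $P$ bind the free registers of $c$ and $d$ to their values in $\theta$ and run the hole in parallel with $o$. By Lemma 2, for $b\in\{c,d\}$, the pair $(\sigma,\sigma')$ is an outcome of $P[b]$ exactly when $\mathit{Tr}(b)\theta\perp R_N(\bar t)$. This holds for $d$ by Lemma 14, and hence for $c$. As $N$ was arbitrary, $t\in[\![c]\!]\theta$. ∎

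The only read-modify-write used by these contexts is exchange. The theorem therefore also holds if $\mathsf{rmw}$ is restricted to exchange and fetch-and-add.

*Related work.* Theorem 15 needs neither the loop-freedom nor the snapshots of [SML24]. Its contexts are may-tests in the sense of De Nicola and Hennessy [DH84]. Murawski [Mur10] obtains full abstraction without synchronisation primitives for a higher-order Algol-like language. There a context can intercept each access to a free variable, which gives a different equivalence.

## 8 Pointwise semantics

Definition 13 is less elementary than Brookes's semantics. A loop may have traces that none of its unrollings has, and parallel composition is not computed trace by trace. This section shows that some such departure is unavoidable.

Write $c\Downarrow$ if the closed command $c$ has an outcome from the state in which all variables are zero. An *unrolling* of a command is obtained by replacing each outermost loop $d^\star$ by a finite sequence of unrollings of $d$, the empty sequence being $\mathsf{skip}$.

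**Definition 16 (pointwise).** A map $\langle\cdot\rangle$ from closed commands to subsets of a set $T$ is a *pointwise semantics* if:

- **(P1)** $\langle c\vee d\rangle=\langle c\rangle\cup\langle d\rangle$;
- **(P2)** every element of $\langle c\rangle$ is in $\langle c'\rangle$ for some unrolling $c'$ of $c$;
- **(P3)** there is a relation $\bowtie$ on $T$ such that $(c\parallel d)\Downarrow$ if and only if $s\bowtie t$ for some $s\in\langle c\rangle$ and $t\in\langle d\rangle$.

Nothing is assumed about the elements of $T$. The conditions hold for the usual construction [Bro96, SML24], in which operators are lifted from traces, choice and iteration are unions, sets are closed under rules rewriting one trace to another, and outcomes are read from single traces. There $s\bowtie t$ means that some composition of $s$ and $t$ rewrites to a trace witnessing termination from the zero state.

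In this section the language may be extended by further atomic instructions, provided each action *accesses at most $k$ variables*, for a fixed $k\ge1$. That is, it changes only those variables, and its enabling and effect depend only on them. Assume there are distinct variables $x_0,\dots,x_k$, and define, for $M\geq1$,

$$
\begin{aligned}
\mathit{pulse}&\triangleq x_1:=1;\dots;x_k:=1;\ x_0:=1;\ x_0:=0;\ x_1:=0;\dots;x_k:=0\\
\mathit{flicker}&\triangleq\Big(\bigvee_{i}\ x_i:=0;\big(\bigvee_{j\ne i}x_j:=*\big)^\star\Big)^\star\\
\mathit{look}&\triangleq[x_0=1]\\
\mathit{gap}&\triangleq\bigvee_{j\ge1}\ [x_0=1];[x_j=0];[x_0=1]\\
\mathit{full}_M&\triangleq\big([x_0=1];[x_1\ne0];\dots;[x_k\ne0]\big)^M .
\end{aligned}
$$

For $k=1$, with $x=x_0$ and $y=x_1$, the first two are the commands in (1).

A *block* of a pre-execution is a non-empty set of events such that each other event precedes all of them, follows all of them, or is unrelated to all of them. When a block is replaced, the new events inherit these relationships.

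Let $c$ and $d$ be closed, and suppose $d$ has no empty pre-execution. We say that $c$ *absorbs* $d$ if, in any execution, a block that is a pre-execution of $d$ can be replaced by a pre-execution of $c$ so that the result has an execution with the same outcome.

**Lemma 17 (absorb).** If $c$ absorbs $d$, then $c\vee d$ is equivalent to $c$.

*Proof.* Every pre-execution of $P[c]$ is one of $P[c\vee d]$. In a pre-execution of $P[c\vee d]$, the uses of $d$ form finitely many disjoint blocks, by induction on $P$. Replacing these one at a time preserves the outcome and yields a pre-execution of $P[c]$. ∎

**Law 18 (flicker).** *flicker* absorbs *pulse*.

*Proof.* Let $\mathit{set}(i,\sigma)$ be $\mathsf{wr}(x_i,0)$ followed by the writes $\mathsf{wr}(x_j,\sigma x_j)$ for $j\ne i$. Any sequence of such words is a word of *flicker*.

Take an execution containing a *pulse* block, and delete the block's writes. Consider each event $e$ that ran between the first and last of them. Choose $x_i$ not accessed by $e$, and insert $\mathit{set}(i,\sigma)$ just before $e$, where $\sigma$ is the state in which $e$ originally ran. In place of the block's last write insert $\mathit{set}(k,\sigma)$, where $\sigma$ is the state that followed that write.

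The events $e$ are unrelated to the block, so the new sequence respects program order. By induction along it, the two runs agree outside $\{x_0,\dots,x_k\}$, and each $e$ finds its original values in the variables it accesses. After the last insertion the states are equal. ∎

**Law 19 (split).** For every $M$, $\mathit{gap}\vee\mathit{full}_M$ absorbs *look*.

*Proof.* Consider the state in which *look* reads $x_0=1$. If some $x_j$ is zero there, perform the reads of the corresponding branch of *gap* in that state. Otherwise perform all the reads of $\mathit{full}_M$ there. ∎

**Lemma 20 (termination).**

(a) $(\mathit{pulse}\parallel\mathit{look})\Downarrow$ holds.

(b) $(\mathit{pulse}\parallel\mathit{gap})\Downarrow$ does not hold.

(c) For every unrolling $f$ of *flicker* there is an $M$ such that $(f\parallel\mathit{full}_M)\Downarrow$ does not hold.

*Proof.* From the zero state, *pulse* passes through exactly one state with $x_0=1$, and in that state every $x_j$ is 1. This gives (a) and (b).

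For (c), let $M$ exceed the maximum number of writes of $f$. In any run, one of the $M$ repetitions in $\mathit{full}_M$ is not interrupted by a write. It therefore needs a state in which $x_0,\dots,x_k$ are all non-zero. But in every state that *flicker* reaches from the zero state, one of them is zero. ∎

**Theorem 21 (no-pointwise).** Suppose each action accesses at most $k$ variables and there are more than $k$ variables. Then every pointwise semantics distinguishes two equivalent commands. In particular, with at least two variables, neither $\mathcal L_{\rm rw}$ nor $\mathcal L_{\rm rmw}$ has a fully abstract pointwise semantics.

*Proof.* Suppose that $\langle\cdot\rangle$ is pointwise and identifies equivalent commands. By Lemma 17 and (P1), if $c$ absorbs $d$ then $\langle d\rangle\subseteq\langle c\rangle$.

By Lemma 20(a) and (P3), there are $s\in\langle\mathit{pulse}\rangle$ and $t\in\langle\mathit{look}\rangle$ with $s\bowtie t$. By Law 18, $s\in\langle\mathit{flicker}\rangle$. By (P2), $s\in\langle f\rangle$ for some unrolling $f$. Choose $M$ for this $f$ by Lemma 20(c). Law 19 and (P1) give
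$$t\in\langle\mathit{gap}\rangle\cup\langle\mathit{full}_M\rangle.$$

If $t\in\langle\mathit{gap}\rangle$, then (P3) gives $(\mathit{pulse}\parallel\mathit{gap})\Downarrow$, contradicting Lemma 20(b). If $t\in\langle\mathit{full}_M\rangle$, then (P3) gives $(f\parallel\mathit{full}_M)\Downarrow$, contradicting the choice of $M$. ∎

*Related work.* For $k=1$, Law 18 is a variant of the example with which Svyatlovskiy et al. show that their own closure rules are incomplete for loops [SML24]. Theorem 21 shows that no change of rules or of traces can repair this within the pointwise format. Their positive results show that both the loops and the absence of snapshots are needed for the obstruction. Apt and Plotkin [AP86] prove an impossibility theorem for continuous fully abstract semantics, which depends on countable nondeterminism and on observing divergence. Theorem 21 uses neither, since it holds with $\mathit{Val}=\{0,1\}$.

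## 9 Weak memory

We return to $\mathcal L_{\rm rw}$ and $\mathcal L_{\rm rmw}$, so $k=1$. Lemma 17 does not depend on the memory model. To extend Theorem 21, it suffices to re-establish Laws 18 and 19 and Lemma 20.

### 9.1 The two models

Extend each pre-execution with an initial write for each variable of the programs being compared. These precede all other events in $\mathsf{po}$ and record the initial state. Reads and updates are *reading* events, and writes and updates are *writing* events. Fences, including any at forks and joins, may be modelled as updates of a reserved variable without affecting the proofs.

**Total store order (TSO)** [OSS09]. An execution is a total order $<$ on the events, with the initial writes first. If $e\ \mathsf{po}\ f$ then $e<f$, unless $e$ is a $\mathsf{wr}$ and $f$ is a $\mathsf{rd}$. A writing event $u$ is *visible* to $e$ if $u<e$ or $u\ \mathsf{po}\ e$. Each reading event returns the value of its *source*, the $<$-last visible writing event on its variable. The final state is given by the $<$-last writing events.

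**Release/acquire (RA)** [LGV16]. An execution gives each reading event a *source*, which writes the value read to the same variable. It also gives a total *modification order* $\mathsf{mo}$ on the writing events of each variable. *Happens-before*, $\mathsf{hb}$, is the transitive closure of $\mathsf{po}$ and the edges from sources to their readers. Let $\mathit{pos}(e)$ be $e$ if $e$ is a writing event, and the source of $e$ otherwise. The requirements are:

- **(RA1)** $\mathsf{hb}$ is irreflexive;
- **(RA2)** if $u$ is a writing event, $e$ accesses the same variable and $u\ \mathsf{hb}\ e$, then $u\le_{\mathsf{mo}}\mathit{pos}(e)$;
- **(RA3)** every update is the immediate $\mathsf{mo}$-successor of its source.

The final state is given by the $\mathsf{mo}$-last writing events.

**Lemma 22 (weak-readers).** Law 19 and Lemma 20 hold under TSO and RA.

*Proof.* For Law 19, let $e$ be the read performed by *look*. We add further reads of $x$ and $y$ directly after $e$ in program order.

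Under TSO, place them directly after $e$ in $<$. The same writing events are visible to them as to $e$.

Under RA, let each new read take as its source the $\mathsf{mo}$-last writing event on its variable that happens before $e$. For $x$, this is the source of $e$ by (RA2). No happens-before pairs are added between old events. The writing events that happen before a new read are those that happen before $e$, so the axioms still hold.

In both models the new reads of $x$ return 1 and the new reads of $y$ return a single value. Use *gap* if this value is zero and $\mathit{full}_M$ otherwise.

In Lemma 20, one sequential thread only writes and the other only reads. Every SC execution is allowed in both models, so it suffices to show that such programs have no other behaviours. Under TSO, $<$ contains the program order of each thread and so gives an SC execution.

Under RA, let $u_1,\dots,u_n$ be the writer's events. For a read $e$, let $j(e)$ be the largest $j$ with $u_j\ \mathsf{hb}\ e$, or 0 if there is none. By (RA2), $e$ returns the value its variable has after $u_1,\dots,u_{j(e)}$. Moreover $j$ is non-decreasing along the reader. Running each $e$ after exactly $j(e)$ writes gives an SC execution. ∎

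### 9.2 Resupplying values

Both proofs of Law 18 use one construction. Let the events of the *pulse* block be
$$p_1=\mathsf{wr}(y,1),\quad p_2=\mathsf{wr}(x,1),\quad p_3=\mathsf{wr}(x,0),\quad p_4=\mathsf{wr}(y,0).$$
Write $q_x=p_3$ and $q_y=p_4$ for its last writes to the two variables.

Suppose we are given a total order $<$ on all events, with $p_1<p_2<p_3<p_4$, and a set of *exposed* events outside the block. Each exposed event $e$ accesses some $z\in\{x,y\}$ and satisfies $p_1<e<q_z$. To *resupply* them:

1. Directly before each exposed reading event $e$, which reads $v$ from $z$, insert $\mathsf{wr}(z,v)$.
2. If $e<p_3$, directly before that write insert a write of 0 to the other variable.
3. Delete $p_1$ and $p_2$. We continue to use $p_1$ to mark its position in $<$.

The new block consists of $p_3$, $p_4$ and the inserted events, in the order $<$. Before $p_3$ it consists of pairs that zero one variable and then write the other. After $p_3$ it writes only $y$. It is therefore a pre-execution of *flicker*. Furthermore,

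$$\text{every inserted or deleted write }u\text{ to }z\text{ satisfies }p_1\le u<q_z.\tag{2}$$

**Lemma 23 (flicker-TSO).** Law 18 holds under TSO.

*Proof.* Use the order $<$ of the given execution. Call a reading event $e$ on $z\in\{x,y\}$ exposed if $p_1<e<q_z$ and $e$ does not follow the block in $\mathsf{po}$. Resupply these events.

Events that precede the block in $\mathsf{po}$ are below $p_1$. Events that follow it, other than $\mathsf{rd}$ events, are above $p_4$. So the ordering requirement still holds. By (2), the final state is unchanged.

It remains to check the value of each reading event $e$ on $z\in\{x,y\}$.

- If $q_z$ is visible to $e$, the source of $e$ is at or above $q_z$, and it is unchanged by (2).
- Otherwise $e<q_z$ and $e$ does not follow the block. If also $e<p_1$, no write of either block is visible to $e$, and its source is unchanged.
- Otherwise $e$ is exposed. If its source is above $e$, it remains the source. If not, the new source is the write inserted directly before $e$, which has the required value. ∎

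**Lemma 24 (flicker-RA).** Law 18 holds under RA.

*Proof.* Sort the events by how many of $p_1,\dots,p_4$ happen before or equal them, breaking ties consistently with $\mathsf{hb}$. This gives a total order $<$ that contains $\mathsf{hb}$ and satisfies
$$p_i<e\quad\Longleftrightarrow\quad p_i\ \mathsf{hb}\ e.\tag{3}$$

Classify each event $e$ on $z\in\{x,y\}$, other than $p_1$ and $p_2$, as follows.

- It is *late* if $\mathit{pos}(e)\ge_{\mathsf{mo}}q_z$.
- It is *early* if it is not late and $e<p_1$.
- It is *exposed* otherwise.

If $e$ is exposed, $q_z$ does not happen before $e$, by (RA2). So $p_1<e<q_z$ by (3), and we can resupply the exposed events. Call the exposed and inserted events *middle*. Call an event *old* if it is neither inserted nor deleted.

*The new execution.* Each exposed reading event takes the write inserted directly before it as its source. All other sources are kept. The source of an early event is early, since it happens before that event and is not above its position in $\mathsf{mo}$. The source of a late read is late by definition. The source of a late update is late by (RA3), because $q_z$ is not an update. So no kept source has been deleted, and every reading event on $z$ is in the same class as its new source.

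The new modification order on $z$ lists the early writing events in their old order, then the middle ones in the order $<$, then the late ones in their old order. Other variables are unchanged. The late class contains $q_z$, so the final state is unchanged. Write $\mathsf{hb}'$ for the new happens-before relation.

*(RA1) and (RA3).* All new program-order and source edges go upwards in $<$. Hence $\mathsf{hb}'\subseteq{<}$, which gives (RA1). An early or late update remains adjacent to its source. An exposed update is adjacent to its inserted source. This gives (RA3).

*Happens-before on old events.* We claim that
$$e\ \mathsf{hb}'\ f\ \text{ implies }\ e\ \mathsf{hb}\ f\qquad\text{for old }e\text{ and }f.\tag{4}$$
Edges between old events are edges of the original execution. So it suffices to consider a path from $e$ to $f$ whose intermediate events exist and are all inserted. Inserted events do not read, so the first edge is a program-order edge. Thus either $e$ precedes the block in $\mathsf{po}$, or $e=p_3$. In the first case $p_1<f$, so $e\ \mathsf{hb}\ p_1\ \mathsf{hb}\ f$ by (3). In the second case $p_3<f$, so $p_3\ \mathsf{hb}\ f$ by (3). This proves (4).

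*(RA2).* For variables other than $x$ and $y$, (RA2) follows from (4). Let $u$ write $z\in\{x,y\}$, let $e$ access $z$, and suppose $u\ \mathsf{hb}'\ e$. If the class of $u$ comes before that of $e$, the requirement holds by construction. The other cases are as follows.

- Both are early, or both are late. Then (4) and the original (RA2) apply.
- Both are middle. Then $u<e$, and the new $\mathit{pos}(e)$ is $e$ or its immediate predecessor in $<$. So $u$ is at or below it.
- $u$ is middle and $e$ is early. Then $e<p_1<u$, contradicting $u<e$.
- $u$ is late, and $e$ is early or exposed. By (4) and the original (RA2), $e$ would be late.
- $u$ is late and $e$ is inserted. By (2), $e$ precedes $q_z$ in the new block. So $u\ \mathsf{hb}\ q_z$ by (4), and hence $u<_{\mathsf{mo}}q_z$ in the original execution. This contradicts $u$ being late. ∎

**Theorem 25 (no-pointwise-weak).** Suppose there are at least two variables. Under TSO and under RA, every pointwise semantics of $\mathcal L_{\rm rw}$ or $\mathcal L_{\rm rmw}$ distinguishes two equivalent commands.

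*Proof.* Repeat the proof of Theorem 21, using Lemmas 22, 23 and 24. ∎

*Related work.* Jagadeesan, Petri and Riely [JPR12] give a trace semantics for TSO that is fully abstract for Brookes's language, which includes `await`. Dvir, Kammar and Lahav [DKL25] give an adequate Brookes-style semantics for RA, with additional closure rules that validate further transformations. Theorem 25 shows that, for languages with loops and single-variable instructions, no collection of such rules reaches full abstraction.

Dodds, Batty and Gotsman [DBG18] obtain full abstraction for sequential code blocks in a fragment of C11 that includes RA. Their denotations quantify over representative contexts and are not combined by a parallel operator, so they need not satisfy (P3).

## 10 Conclusions

Shared-variable programs with loops and single-variable instructions have a compositional, fully abstract semantics under sequential consistency. It consists of sets of Aczel traces closed under limits of finite imitations. The symmetry between program and environment steps supplies both the closure, which expresses what a context can observe, and the interior, which expresses what a thread can rely on.

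No pointwise semantics achieves the same. If choice is union, a behaviour of a reader must commit to a state while allowing arbitrarily many reads of it. If loops are unions of unrollings, a behaviour of a writer must allow a bounded imitation of that state. Termination of their composition cannot then be decided from the two behaviours alone. This argument applies to SC, TSO and RA alike.

### 10.1 Future work

Theorem 15 concerns terminating executions under SC. Corresponding limit closures for TSO and RA, and for observations of fair termination, remain to be found. Theorem 25 uses loops, so it does not decide whether loop-free RA programs have a fully abstract pointwise semantics.
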